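# A short proof of the classification of primitive groups with a suborbit of length five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawcett, Giudici, Li, Praeger, Royle and Verret classified the finite primitive permutation groups with a suborbit of length 5. Their proof builds on two earlier papers of Wang and on several machine computations. We prove the whole theorem without either. An elementary argument restricts the point stabiliser to four types. Standard lists of maximal subgroups then leave a few candidates, which we decide by hand.

## 1. Introduction

All groups are finite, and $p$ is a prime. We write $D_n$ for the dihedral group of order $n$ and $F_{20}$ for $\mathrm{AGL}_1(5)$. The *deleted permutation module* for subgroups of $S_5$ is
$$\Pi_p=\{x\in\mathbb F_p^5:\textstyle\sum x_i=0\}.$$

**Theorem** ([7, Theorem 1.1]). *A primitive permutation group $G$ has a suborbit of length $5$ if and only if $(G,G_v)$ appears in Table 1 or Table 2.*

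**Table 1.**

| | $G$ | $G_v$ |
|---|---|---|
| 1 | $A_5$ | $D_{10}$ |
| 2 | $S_5$ | $F_{20}$ |
| 3 | $\mathrm{PGL}_2(9)$ | $D_{20}$ |
| 4 | $M_{10}$ | $F_{20}$ |
| 5 | $\mathrm{P\Gamma L}_2(9)$ | $F_{20}\times \mathbb Z_2$ |
| 6 | $\mathrm{PGL}_2(11)$ | $D_{20}$ |
| 7 | $A_9$ | $(A_4\times A_5){:}2$ |
| 8 | $S_9$ | $S_4\times S_5$ |
| 9 | $\mathrm{PSL}_2(19)$ | $D_{20}$ |
| 10 | $\mathrm{Sz}(8)$ | $F_{20}$ |
| 11 | $J_3$ | $\mathrm{AGL}_2(4)$ |
| 12 | $J_3{:}2$ | $\mathrm{A\Gamma L}_2(4)$ |
| 13 | $\mathrm{Th}$ | $S_5$ |

**Table 2.** In rows 1–8 the module is an irreducible quotient of $\Pi_p$.

| | $G$ | $G_v$ | Condition |
|---|---|---|---|
| 1 | $\mathbb Z_p{:}\mathbb Z_5$ | $\mathbb Z_5$ | $p\equiv1\pmod 5$ |
| 2 | $\mathbb Z_p^2{:}\mathbb Z_5$ | $\mathbb Z_5$ | $p\equiv-1\pmod 5$ |
| 3 | $\mathbb Z_p^4{:}\mathbb Z_5$ | $\mathbb Z_5$ | $p\equiv\pm2\pmod 5$ |
| 4 | $\mathbb Z_p^2{:}D_{10}$ | $D_{10}$ | $p\equiv\pm1\pmod 5$ |
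| 5 | $\mathbb Z_p^4{:}D_{10}$ | $D_{10}$ | $p\equiv\pm2\pmod 5$ |
| 6 | $\mathbb Z_p^4{:}F_{20}$ | $F_{20}$ | $p\ne5$ |
| 7 | $\mathbb Z_p^4{:}A_5$ | $A_5$ | $p\ne5$ |
| 8 | $\mathbb Z_p^4{:}S_5$ | $S_5$ | $p\ne5$ |
| 9 | $\mathrm{PSL}_2(p)$ | $A_5$ | $p\equiv\pm1,\pm9\pmod{40}$ |
| 10 | $\mathrm{PSL}_2(p^2)$ | $A_5$ | $p\equiv\pm3\pmod{10}$ |
| 11 | $\mathrm{P\Sigma L}_2(p^2)$ | $S_5$ | $p\equiv\pm3\pmod{10}$ |
| 12 | $\mathrm{PSp}_6(p)$ | $S_5$ | $p\equiv\pm1\pmod 8$ |
| 13 | $\mathrm{PSp}_6(p)$ | $A_5$ | $p\equiv\pm3,\pm13\pmod{40}$ |
| 14 | $\mathrm{PGSp}_6(p)$ | $S_5$ | $p\equiv\pm3\pmod 8$, $p\ge11$ |

### Previous work

Suborbits of length 3 were treated by Sims [15] and Wong [22], and those of length 4 by Wang [16]. For length 5, Wang treated the case where $G_v$ induces a soluble group on the suborbit [17], and the case where it acts unfaithfully and induces $A_5$ or $S_5$ [18].

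The authors of [7] quote these two papers, correct an omission in each, and close the cases left open in [18]. They then find all almost simple groups with a maximal subgroup $A_5$ or $S_5$, and compute the normaliser of the corresponding $A_4$ or $S_4$ in each. This uses Brauer character tables and machine computation, including a computation with $\mathrm{Th}$ on $143\,127\,000$ points. We know of no other proof.

### What is new

The proof below quotes no previous result on suborbits and requires no machine computation. The simplifications are these.

1. One elementary lemma (Lemma 2) treats all five possible actions on the suborbit. A single pass through the maximal subgroups then replaces the separate analyses in [17], [18] and [7].
2. All eight affine families come at once from the permutation module.
3. One character inequality eliminates $A_7$, $M_{11}$, $M_{12}$ and $J_2$ when $G_v$ is $A_5$ or $S_5$.
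4. One tensor decomposition settles $\mathrm{PSp}_6(p)$ for all $p$, by reducing the question to a centraliser in $\mathrm{PGL}_2(p)$.
5. The Thompson group takes one paragraph.

Several tools are classical. The normaliser criterion in Lemma 1 is standard; compare [7, Lemma 2.1]. The use of characteristic subgroups follows Sims [15] and Knapp [9]. The end of Lemma 2 is Thompson's $J$-subgroup argument, as used in pushing up [1]. The character inequality is an instance of Brauer's trick (see [21]). Our argument for $\mathrm{Th}$, like the computation in [7], starts from Wilson's theorem on its 2-local subgroups.

### Results quoted

Like the earlier proof, ours depends on the classification of finite simple groups and on general results about their maximal subgroups. Some of those results were obtained with computer assistance. Maximal subgroups of almost simple groups are always taken to be core-free.

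**(Q1) O'Nan–Scott** [11], [6, Theorems 4.1A and 4.7B]. If a primitive group has nonabelian socle $N=T^k$, with $T$ simple, then one of the following holds:

- $k=1$ and $N_v\neq1$;
- $N_v$ is a direct product of at least two isomorphic nontrivial groups;
- $k\ge2$ and $N_v\cong T$ is a full diagonal subgroup;
- $N_v=1$, and $G_v$ has no nontrivial soluble normal subgroup and has an insoluble subgroup of index $k\ge6$.

**(Q2) Classical groups.** By Aschbacher's theorem [8, Theorem 1.2.1], a maximal subgroup is either geometric, of a type listed in [8, Tables 3.5.A–F], or in class $\mathcal S$. In the latter case it is almost simple, and a cover of its socle is absolutely irreducible on the natural module. The exceptions are $\mathrm{Sp}_4(2^f)$ with a graph automorphism and $\mathrm{P\Omega}_8^+(q)$ with triality, covered by [2, Tables 8.14 and 8.50].

We also use the subgroups of $\mathrm{PSL}_2(q)$ [2, Tables 8.1 and 8.2]. By [2, Chapter 8], the maximal subgroups $M<G$ of class $\mathcal S$ with socle $A_5$ in dimension at most 6 are exactly the following.

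- **(L)** $(\mathrm{PSL}_2(p),A_5)$ for $p\equiv\pm1\pmod{10}$, and rows 10 and 11 of Table 2.
- **(S)** $(\mathrm{PGSp}_6(3),S_5)$, and rows 12–14 of Table 2. Here $A_5$ lifts to $\mathrm{SL}_2(5)<\mathrm{Sp}_6(p)$.

**(Q3) Exceptional groups.** Complete lists are in [2, Chapter 8] for ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$, and in [14] for ${}^2F_4$. For the other families, [13, Theorem 2] implies that a maximal subgroup

- is parabolic; or
- is of maximal rank, as listed in [12, Tables 5.1 and 5.2]; or
- is almost simple; or
- has at least two nonabelian composition factors, or one other than $A_5$.

An almost simple maximal subgroup never has socle $A_5$ [4, Theorem 1].

**(Q4) Sporadic groups.** We use the lists of maximal subgroups in [3, 21, 5] and a few character values from [3]. The Sylow 2-subgroups of $M_{22}$, $M_{23}$, $\mathrm{HS}$, $\mathrm{Co}_2$ and $\mathrm{Ru}$ are self-normalising [10, 20].

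Every 2-local subgroup of $\mathrm{Th}$ lies in a subgroup $2^{1+8}.A_9$ or $2^5.\mathrm{SL}_5(2)$ [19, Theorem 2.2]. The elements of order 3 in the maximal subgroup $S_5$ of $\mathrm{Th}$ belong to class $3B$, with centraliser order $2^3 3^{10}$ [3, 19].

## 2. The point stabiliser

Let $G$ be primitive with $M=G_v\ne1$. Distinct points have distinct stabilisers, and any two of these generate $G$. Hence:

> $(*)$ A subgroup that is normal in the stabilisers of two distinct points is trivial.

**Lemma 1.** *The group $G$ has a suborbit of length $5$ if and only if $M$ has a subgroup $H$ of index $5$ with $N_G(H)\not\le M$. In that case $H$ is a $\{2,3\}$-group, its core in $M$ is $K=O_{5'}(M)$, and all subgroups of index $5$ in $M$ are conjugate.*

*Proof.* If $g\in N_G(H)\setminus M$, then $H\le M\cap M^g<M$. So $H$ is the stabiliser of $v^g$ in $M$, and $v^g$ lies in a suborbit of length 5.

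Conversely, let $H=G_{vw}$ have index 5 in $M$, and hence in $G_w$. Let $K$ be its core in $M$, so that $H/K\le S_4$. The elements of $H$ of prime order at least 5 lie in $K$, so they generate a normal subgroup of $M$. By symmetry this subgroup is normal in $G_w$, and by $(*)$ it is trivial. Thus $H$ is a $\{2,3\}$-group and $K=O_{5'}(M)$.

Every subgroup of index 5 therefore contains $K$. The group $M/K$ is one of $\mathbb Z_5$, $D_{10}$, $F_{20}$, $A_5$, $S_5$, and each of these has a single class of subgroups of index 5. Choose $x\in G$ with $v^x=w$. Then $H^{x^{-1}}=H^m$ for some $m\in M$, and $mx\in N_G(H)\setminus M$. ∎

Until the end of Section 4, assume that $G$ has a suborbit of length 5. Fix $H$, $K$ and $g\in N_G(H)\setminus M$. By Burnside's theorem, $H$ is soluble. By $(*)$, no nontrivial normal subgroup of $M$ is normalised by $g$. In particular:

> $(**)$ No nontrivial characteristic subgroup of $H$ is normal in $M$.

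Put $R=O_2(M)$ and $Q=O_2(H)$. Let $P\le M$ have order 5, so that $M=HP$.

**Lemma 2.** *The group $M$ is of one of the following types.*

- **(a)** *$P$ is normal in $M$, and $H$ is abelian of order dividing $16$.*
- **(b)** *$M\cong A_5$ or $S_5$.*
- **(c)** *$K\cong A_4$ or $S_4$, and $M$ has a normal subgroup $K\times X$ of index at most $2$, with $X\cong A_5$. Moreover $Q=R\times V$, where $V=Q\cap X$, and $g$ interchanges the four-groups $R$ and $V$.*
- **(d)** *$M$ has a normal subgroup $Y$ with $Y/R\cong A_5$, and $Z(R)$ involves a $Y$-chief factor $W$ of order $16$ that is not isomorphic to $\Pi_2$.*

*Proof.* If $K=1$, then (a) or (b) holds, so let $K\ne1$. Since $O_3(H/K)=1$, we have $O_3(H)=O_3(K)$, and this group is trivial by $(**)$. Thus $R=Q\cap K$ is the Fitting subgroup of $K$. So $R\neq1$ and $C_K(R)\le R$, and $Q\ne R$ by $(**)$.

We claim that $Q$ is a Sylow 2-subgroup of a normal subgroup $Y$ of $M$ with
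$$Y/R\cong D_{10},\ F_{20}\ \text{ or }\ A_5.$$

If $M$ is soluble, then $H/K$ is a 2-group. So $O^2(H)=O^2(K)$, which is trivial by $(**)$. Thus $H=Q$ and $K=R$, and we take $Y=M$.

If $M$ is insoluble, take $Y=\langle Q^M\rangle$. As $[Q,K]\le R$, the group $Y/R$ is a central extension of $A_5$ by $(Y\cap K)/R$. The latter has odd order because $O_2(M/R)=1$. The Schur multiplier of $A_5$ has order 2 and $Y$ is generated by 2-elements, so $Y/R\cong A_5$. Also $QK/K$ is the normal four-group of $H/K$. This proves the claim.

*Case 1: $P$ centralises $R$.* The group $R\cap R^g$ is normalised by $H$, $P$ and $P^g$, so it is trivial by $(*)$.

If $M$ is soluble, then $H$ embeds in $H/R\times H/R^g\le\mathbb Z_4\times\mathbb Z_4$. Also $PR=P\times R$ is normal in $M$. So (a) holds.

Otherwise $R^g$ maps isomorphically onto the normal four-group of $H/K$. Hence $Q=R\times R^g$ is elementary abelian of order 16. So $Y$ centralises $R$, and Gaschütz's theorem gives $Y=R\times X$ with $X=Y'\cong A_5$.

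Let $t\in H\cap X$ have order 3. Then $R^g=[R^g,t]\le[Q,t]=V$, so $R^g=V$. The same argument applies to $g^{-1}$, so $V^g=R$. In particular $t^g$ acts nontrivially on $R$. Since $X$ centralises $R$ and $|M:KX|\le2$, the order of $K$ is divisible by 3. As $C_K(R)=R$, we get $K\cong A_4$ or $S_4$. So (c) holds.

*Case 2: $P$ does not centralise $R$.* Every nontrivial normal subgroup of $Y/R$ contains $PR/R$, so $C_Y(R)\le R$. Therefore $Z=\Omega_1(Z(R))$ contains $\Omega_1(Z(Q))$. By $(**)$, $P$ does not centralise $Z$. As 2 has order 4 modulo 5,
$$|Z:C_Z(P)|\ge16.$$

The elementary abelian subgroups of largest order in $Q$ do not all lie in $R$. If they did, they would generate a characteristic subgroup of both $Q$ and $R$, contrary to $(**)$. Let $E$ be one that does not. The group $Z(E\cap R)$ is elementary abelian, so its order is at most $|E|$. Hence
$$|Z:C_Z(E)|\le|Z:Z\cap E|\le|E:E\cap R|\le4.$$

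Any involution of $Y/R$ inverts an element of order 5, which is then a product of two conjugates of that involution. Thus $|Z:C_Z(P)|\le|Z:C_Z(E)|^2$, and equality holds throughout. So $ER/R$ is a four-group. It follows that $Y/R\cong A_5$, $Q=ER$ and $|Z:C_Z(Q)|=4$.

Two conjugates of $Q$ generate $Y$, so $C_Z(Y)=C_Z(P)$. Thus $W=Z/C_Z(Y)$ has order 16 and is irreducible under $P$. The group $Q$ centralises a subgroup of order 4 in $W$, whereas a four-subgroup of $A_5$ fixes only two vectors of $\Pi_2$. So (d) holds. ∎

In types (b) and (c), we write $X$ for the normal subgroup $A_5$ of $M$.

## 3. Reduction to almost simple groups

### Affine groups

Let $G=N{:}M$, where $N$ is a faithful irreducible $\mathbb F_pM$-module. An orbit of length 5 spans $N$. So $M$ is a transitive subgroup of $S_5$, and $N$ is a quotient of $\mathbb F_p^5$.

If $p=5$, then $\Pi_5$ is the unique maximal $P$-submodule of $\mathbb F_5^5$, and $N$ would be trivial. Hence $p\ne5$, and $N$ is a quotient of $\Pi_p$. Conversely, for $p\ne5$ every nonzero quotient of $\Pi_p\cong\mathbb F_p^5/\langle(1,1,1,1,1)\rangle$ is faithful, and the images of the five basis vectors form an orbit of length 5.

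Over the algebraic closure, $\Pi_p$ is the sum of four eigenlines of $P$, indexed by $\mathbb F_5^\times$. The Frobenius map multiplies the index by $p$. If $M\le F_{20}$, then $M/P\le\mathbb F_5^\times$ also acts by multiplication. So the irreducible summands of $\Pi_p$ have dimension $|\langle p,M/P\rangle|$ and are conjugate under $F_{20}$. This gives rows 1–6 of Table 2.

For $A_5$, restriction to $D_{10}$ shows that a proper nonzero quotient of $\Pi_p$ would have dimension 2. This is impossible, since the stabiliser of a nonzero vector in $\mathrm{SL}_2(p)$ is cyclic and cannot contain $A_4$. This gives rows 7 and 8.

### Nonabelian socle

Let $N=T^k$ be the socle. If $N_v=1$, then (Q1) forces type (b). But $A_5$ and $S_5$ have no insoluble subgroup of index at least 6. So $N_v\ne1$.

If $|N_v|$ were prime to 5, then $N_v\le K$, and $N_v=N\cap H$ would be normalised by both $M$ and $g$. Therefore 5 divides $|N_v|$ exactly once. This excludes the second case of (Q1).

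In the diagonal case $T\cong A_5$, and $N_v$ acts on the point set $T^{k-1}$ by simultaneous conjugation. Since $C_{A_5}(A_4)=1$, the group $N_v\cap H\cong A_4$ fixes only one point. But it fixes both $v$ and $v^g$.

So $G$ is almost simple, with socle $T$. Put $M_0=M\cap T$, which contains $P$. Call a group *admissible* if its order has the form $2^a3^b5$ and it has no nonabelian composition factor other than $A_5$. Then $M_0$ is admissible. Moreover:

> $(\dagger)$ In type (c), $R$ is a chief factor of $M_0$ of order 4. In type (d), $Z(O_2(M_0))$ involves $W$, which is a chief factor of $M_0$ of order 16.

Indeed, in type (c) we have $R\le(H\cap X)^g\le M_0$, with $(H\cap X)^g\cong A_4$. In type (d) we have $W=[W,P]$ and $[Z(R),P]\le T$.

## 4. The candidates

**Proposition 3.** *If $G$ is almost simple, then, according to the type of $M$, the following holds.*

**(a)** *$(G,M)$ is in one of rows 1–6, 9, 10 of Table 1.*

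**(b)** *One of the following occurs:*

- *$T$ is $A_7$, $M_{11}$, $M_{12}$, $J_2$ or $\mathrm{Th}$;*
- *$T=\mathrm{PSL}_2(q)$, and $X$ is a subfield subgroup $\mathrm{PSL}_2(4)$ or $\mathrm{PSL}_2(5)$;*
- *$T=\mathrm{PSL}_3(4)$, and $M$ is the stabiliser of a non-incident point–line pair;*
- *$G=\mathrm{PSL}_3(5)$ and $M=\mathrm{SO}_3(5)$;*
- *$(G,M)$ is in (L) or (S).*

**(c)** *$(G,M)$ is in row 7 or 8 of Table 1, or $(T,M_0)$ is $(J_2,A_4\times A_5)$ or $(\mathrm{Co}_3,A_4\times S_5)$.*

**(d)** *$(G,M)$ is in row 11 or 12 of Table 1, or $T\in\{M_{22},M_{23},\mathrm{HS},\mathrm{Co}_2,\mathrm{Ru}\}$ and the degree is odd.*

*Proof.* We regard $A_5$ as $\mathrm{PSL}_2(4)$, $A_6$ as $\mathrm{PSL}_2(9)$, $\mathrm{PSL}_4(2)$ as $A_8$, and $\mathrm{PSU}_4(2)$ as $\mathrm{PSp}_4(3)$. Orthogonal socles have dimension at least 7, and the Tits group is counted as sporadic. We begin with two general exclusions.

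**Parabolic subgroups.** Suppose that $M_0$ is parabolic in characteristic $p$. A Sylow $p$-subgroup of $T$ fixes exactly one point, so $p$ divides every nontrivial subdegree. Thus $p=5$ and $|T|_5=|M_0|_5=5$. Then $T=\mathrm{PSL}_2(5)$, which our convention excludes.

**Wreath products.** Suppose that $M_0$ has a normal subgroup $B_0$ and a subgroup $L\cong A_5$, with $M_0/B_0\le S_5$ and $[B_0,L]\ne1$. Suppose also that $B_0$ is an $L$-invariant section of a soluble group $B^5$ whose factors $L$ permutes naturally.

Then $L$ is not normal in $M$, so $M$ has type (d) and $Y=RL$. By $(\dagger)$, $W$ is an $L$-composition factor of $B^5$. But $B^5$ has a series whose factors are permutation modules $\mathbb F_r^5$, with $r$ prime. Hence $W\cong\Pi_2$, a contradiction.

**Alternating groups.** Let $T=A_n$ with $n\ge7$.

If $M$ is intransitive on the $n$ letters, admissibility gives $M=(S_5\times S_k)\cap G$ with $2\le k\le4$. Lemma 2 leaves only $G=A_7$, $A_9$ and $S_9$.

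If $M$ is imprimitive, admissibility gives $M=(S_k\wr S_5)\cap G$ with $2\le k\le4$. This is an excluded wreath product.

If $M$ is primitive and has a nontrivial abelian normal subgroup, then $M_0=\mathrm{AGL}_d(r)\cap A_n$, which is not admissible. This leaves type (b), acting on the ten pairs from a 5-set. That action extends to the action of $S_6$ on the ten bisections of a 6-set, so $M$ is not maximal.

**Classical groups.** Let $n$ be the dimension. In the two exceptional cases of (Q2), no non-parabolic subgroup that arises is admissible. If $M$ is in class $\mathcal S$, then its socle is $A_5$. The absolutely irreducible representations of $\mathrm{SL}_2(5)$ have degree at most 6, so we obtain (L) and (S). Now let $M$ be geometric and not parabolic.

Suppose first that $M$ is soluble, so that $|M_0|=2^a5$. For $n\ge3$, every geometric subgroup has order divisible by 3, except possibly the Singer normalisers with $n$ an odd prime. These have odd composite order. So $n=2$, and $M_0$ is dihedral of order $2(q\pm1)/(2,q-1)$.

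The Sylow 2-subgroups of $M_0$ are abelian, so $|M_0|$ is 10 or 20, and $q\in\{4,9,11,19\}$. The cases in which $M$ is maximal are rows 1–6 and 9 of Table 1, and $D_{40}<\mathrm{PGL}_2(19)$. The last is not of type (a).

Suppose next that $M$ is insoluble. The nonabelian composition factors of $M_0$ are those of the classical and symmetric groups named in its geometric type. There must be exactly one, namely $A_5$. It can come only from $S_5$, from $\mathrm{GL}_2(q)$, $\mathrm{GU}_2(q)$ or $\mathrm{Sp}_2(q)$ with $q\in\{4,5\}$, from $\mathrm O_3(5)$, or from $\mathrm O_4^-(2)$. We discard $5\times A_5<\mathrm{PSU}_3(4)$ and the subgroups $5^2.\mathrm{Sp}_2(5)$, whose orders are divisible by 25. The following remain.

1. *Type $B\wr S_5$ with $B$ soluble.* We include here the subgroups of type $2^4.\mathrm O_4^-(2)$ in $\mathrm{PSp}_4(p)$, which have type $\mathrm O_1(p)\wr S_5$ in $\Omega_5(p)$. All are excluded wreath products unless $B=\mathrm{GL}_1(2)=1$. In that case $M$ preserves a decomposition of dimensions $1+4$ and is not maximal.

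2. *The five groups below.* None is $A_5$ or $S_5$, and none has a chief factor of order 4 or 16. So $(\dagger)$ excludes them.

   | $T$ | Geometric type | $M_0$ |
   |---|---|---|
   | $\mathrm{PSL}_3(5)$ | $\mathrm{GL}_1\oplus\mathrm{GL}_2$ | $\mathrm{GL}_2(5)$ |
   | $\mathrm{PSU}_3(5)$ | $\mathrm{GU}_1\perp\mathrm{GU}_2$ | $2.S_5$ |
   | $\mathrm{PSp}_4(5)$ | $\mathrm{GL}_2(5).2$ | $(2^2\times A_5){:}2$ |
   | $\mathrm{PSp}_4(5)$ | $\mathrm{GU}_2(5).2$ | $S_3\times S_5$ |
   | $\Omega_8^-(2)$ | $\mathrm O_4^+\perp\mathrm O_4^-$ | $(S_3\times S_3\times A_5){:}2$ |

3. *Subfield subgroups of $\mathrm{PSL}_2(q)$ over $\mathbb F_4$ or $\mathbb F_5$; type $\mathrm{GL}_1\oplus\mathrm{GL}_2$ in $\mathrm{PSL}_3(4)$; and $\mathrm{SO}_3(5)$ in $\mathrm{PSL}_3(5)$ or $\mathrm{PSU}_3(5)$.* Here $M_0$ is $A_5$ or $S_5$, so $M$ has type (b) by $(\dagger)$. For $\mathrm{SO}_3(5)\cong S_5$ this forces $G=T$, and $S_5$ is not maximal in $\mathrm{PSU}_3(5)$ [3].

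**Exceptional groups.** In the complete lists for ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$ and ${}^2F_4$, the only admissible non-parabolic entry is $F_{20}<\mathrm{Sz}(8)$. Its normaliser $F_{20}\times\mathbb Z_3$ in $\mathrm{Sz}(8){:}3$ is not of type (a), so we obtain row 10 of Table 1.

For the other families, (Q3) leaves only the subgroups of maximal rank in [12]. None is admissible. Each one whose order is divisible by 5 either has a nonabelian composition factor other than $A_5$, or has order divisible by 25 or by a prime greater than 5.

**Sporadic groups.** No maximal subgroup has order dividing 80, so type (a) does not occur. The lists give the groups stated for types (b) and (c).

For type (d), the admissible insoluble $M_0$ for which $O_2(M_0)$ involves a chief factor of order 16 are as follows.

- $\mathrm{AGL}_2(4)<J_3$, which gives rows 11 and 12.
- $2^{1+4}{:}A_5$ in $J_2$ and $J_3$, and $2^{2+8}{:}(A_5\times S_3)<\mathrm{Suz}$. Here $|Z(O_2(M_0))|\le4$, contrary to $(\dagger)$.
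- $2^4{:}S_5<M_{22}$, $\;2^4{:}(3\times A_5){:}2<M_{23}$, $\;4.2^4{:}S_5<\mathrm{HS}$, $\;2^{4+10}.(S_5\times S_3)<\mathrm{Co}_2$ and $2^{1+4+6}.S_5<\mathrm{Ru}$. These all have odd index. ∎

## 5. Deciding the candidates

Every almost simple entry of Tables 1 and 2 is among the candidates of Proposition 3. By Lemma 1, it remains to decide for each candidate whether there is an element $g\in N_G(H)\setminus M$, where $H$ has index 5 in $M$.

### Type (a)

Here $H$ is a Sylow 2-subgroup of $M$. In rows 1–6 and 10 of Table 1, the degree is $6$, $36$, $66$ or $1456$. These are even, so $H$ is properly contained in a 2-subgroup of $G$, and $N_G(H)\not\le M$. In row 9, $H$ is a four-group with normaliser $A_4\not\le D_{20}$. All these candidates are examples.

### Type (c)

A 4-subset of a 9-set is disjoint from exactly five others, and its stabiliser in $A_9$ or $S_9$ permutes them transitively. This gives rows 7 and 8.

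In $\mathrm{Co}_3$, the group $H=A_4\times S_4$ induces $\mathbb Z_3$ on $R$ and $S_3$ on $V$. So $g$ cannot interchange them.

In $J_2$, the existence of $g$ would make the six involutions of $R\cup V$ conjugate. The other nine involutions of $Q$ are conjugate under $A_4\times A_4$. An irreducible character of degree 14 takes the values $\pm2$ on involutions. Its sum over $Q$ would therefore be $14\pm12\pm18$, which is never a non-negative multiple of 16.

### Type (d)

If the degree is odd, then $H$ contains a Sylow 2-subgroup $S$ of $T$. By Sylow's theorem, $N_T(S)$ is transitive on the fixed points of $S$. For our five groups $N_T(S)=S$, so $H$ fixes only $v$, and $g$ does not exist.

For $J_3$, let $Q$ be a Sylow 2-subgroup of $M_0=\mathrm{AGL}_2(4)$, and take $H=N_M(Q)$. The group $Q$ is isomorphic to the unitriangular subgroup of $\mathrm{SL}_3(4)$. It has exactly two elementary abelian subgroups of order 16. One is the translation group, whose normaliser in $G$ is $M$. Hence $|N_G(Q):H|\le2$. The degree $17442$ is even, so $N_T(Q)\not\le M$. Thus $H$ has index 2 in $N_G(Q)$ and is normal in it. This gives rows 11 and 12.

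### Type (b)

Put $A=H\cap X\cong A_4$. Every element of $N_G(H)$ normalises $A$. Also $C_M(H)=1$, so the suborbit exists whenever $C_G(H)\ne1$. If $H\cong S_4$, this condition is also necessary, because every automorphism of $S_4$ is inner.

**The groups $A_7$, $M_{11}$, $M_{12}$ and $J_2$.** Suppose that $g$ exists. As $G=TH$, we may take $g\in T$. The subgroup $\langle X,X^g\rangle$ is normalised by $M=XH$ and by $M^g=X^gH$, so it equals $T$.

Let $\chi$ be a nontrivial irreducible complex character of $T$. In the corresponding module, the fixed spaces of $X$ and $X^g$ meet trivially, and both lie in the fixed space of $A$. Write $\chi_i$ for the average of $\chi$ over the elements of order $i$ in $X$. Then
$$2\cdot\frac{\chi_1+15\chi_2+20\chi_3+24\chi_5}{60}\le\frac{\chi_1+3\chi_2+8\chi_3}{12},$$
that is,
$$\chi_1\ge5\chi_2+16\chi_5.$$
The following characters from [3] violate this inequality, whichever class of involutions meets $X$.

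| $T$ | Class | $\chi_1$ | $\chi_2$ | $\chi_5$ |
|---|---|---|---|---|
| $A_7$ | $2A$ | 6 | 2 | 1 |
| $M_{11}$ | $2A$ | 11 | 3 | 1 |
| $M_{12}$ | $2A$ | 16 | 4 | 1 |
| $M_{12}$ | $2B$ | 11 | 3 | 1 |
| $J_2$ | $2A$ | 21 | 5 | $\ge1$ |
| $J_2$ | $2B$ | 14 | 2 | $3/2$ |

**The Thompson group.** The centraliser of an element of order 3 in $\mathrm{SL}_5(2)$ contains $\mathrm{SL}_3(2)$ or $\mathrm{GL}_2(4)$. So every such element commutes with an element of order 7 or 5. By the Schur–Zassenhaus theorem, the same is true in $2^5.\mathrm{SL}_5(2)$. This group therefore contains no element of class $3B$, and so cannot contain $H$. But $H\cong S_4$ normalises a four-group, so by (Q4) it lies in a subgroup $2^{1+8}.A_9$. The central involution of that subgroup centralises $H$. This gives row 13 of Table 1.

**The groups $\mathrm{PSL}_2(q)$.** The normaliser of $A$ in $\mathrm{PGL}_2(q)$ is $A$ for $q$ even and $S_4$ for $q$ odd. For $q$ odd, it lies in $T$ exactly when $q\equiv\pm1\pmod8$.

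Suppose that $X=\mathrm{PSL}_2(q_0)$ is a subfield subgroup, with $q_0\in\{4,5\}$. We may assume that the Frobenius automorphism $\phi$ normalises both $X$ and $A$. Then the normaliser of $A$ in $\mathrm{P\Gamma L}_2(q)$ lies in $\mathrm{PGL}_2(q_0)\langle\phi\rangle$, which normalises $X$. So $N_G(H)\le N_G(X)=M$.

In case (L) with $q\equiv\pm3\pmod8$, we have $G=T$, and $H=A$ is self-normalising. If $q\equiv\pm1\pmod8$, then $N_T(A)/A$ has order 2 and so is centralised by $H/A$. Thus $N_T(A)$ normalises $H$, and it does not lie in $M$. This gives rows 9–11 of Table 2.

**The groups $\mathrm{PSL}_3(4)$ and $\mathrm{PSL}_3(5)$.** In $\mathrm{PSL}_3(4)$, the group $A$ fixes exactly two points of the plane. One is the common centre of its elations, and the other is the point fixed by $X$. The dual statement holds for lines. So $N_G(A)$ preserves the pair defining $M$, and lies in $M$.

In $\mathrm{PSL}_3(5)=\mathrm{SL}_3(5)$, the subgroup $H\cong S_4$ is absolutely irreducible. So $C_G(H)=1$. Neither group gives an example.

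**The groups $\mathrm{PSp}_6(p)$.** In case (S), $A$ lifts to $\mathrm{SL}_2(3)=Q_8{:}\langle t\rangle$, with $t$ of order 3. The central involution of $Q_8$ acts as $-1$. Now $Q_8$ has a unique faithful irreducible $\mathbb F_p$-module $U$, which is 2-dimensional, absolutely irreducible and symplectic. So the natural module is
$$U\otimes U',$$
where $U'$ is a nondegenerate orthogonal 3-space on which $Q_8$ acts trivially.

The centraliser of $Q_8$ in $\mathrm{GSp}_6(p)$ is the group of similarities of $U'$. Its image modulo scalars is a subgroup
$$C\cong\mathrm{SO}_3(p)\cong\mathrm{PGL}_2(p)$$
of $T$, normalised by $H$. A matrix that centralises $\mathrm{SL}_2(3)$ modulo scalars centralises its derived subgroup $Q_8$. Hence $C_G(A)\le C$.

Since $\mathrm{PGL}_2(p)$ has trivial centre and no outer automorphisms, $H$ acts on $C$ through a homomorphism $\theta:H/O_2(H)\to C$. Therefore
$$C_G(A)=C_C(\theta(t)),\qquad C_G(H)=C_C(\operatorname{im}\theta).$$

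If $p>3$, then $\theta(t)$ lies in a cyclic subgroup of even order $p\pm1$. So $C_G(A)$ has even order, and thus has an odd number of involutions. The group $H/A$, of order at most 2, fixes one of them. Hence $C_G(H)\neq1$.

If $p=3$, then $C\cong S_4$. The 6-dimensional irreducible module of $\mathrm{SL}_2(5)$ has defect zero, so $t$ has Jordan blocks of size 3. If $\theta(t)$ were trivial, then $t$ would commute with $1\otimes\mathrm{SO}(U')$. It would then lie in $\mathrm{GL}(U)\otimes1$ and have blocks of size at most 2. So $\theta(t)\ne1$, and $\operatorname{im}\theta$ is $\mathbb Z_3$ for $H\cong A_4$ and $S_3$ for $H\cong S_4$. Their centralisers in $S_4$ are $\mathbb Z_3$ and $1$. Thus $\mathrm{PSp}_6(3)$ is an example and $\mathrm{PGSp}_6(3)$ is not.

This gives rows 12–14 of Table 2 and completes the proof of the Theorem. ∎
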